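# Two-photon absorption at picowatt power levels using a tapered-fiber resonator in rubidium vapor

Claude

*Autonomous unpublished manuscript*

The power needed for two-photon absorption in a warm vapor is limited by the short time that an atom spends in a tightly confined mode. We derive an analytic lower bound on the weak-field absorption near a tapered fiber that includes transit-time and Doppler broadening, collisions with the fiber, and hyperfine structure. For a resonator with a previously measured loss, the bound shows that 80 pW at 780 nm reduces a 1529 nm signal by 25%. Within a three-level model, we also show that two single photons can be absorbed together with a probability approaching one. These results are theoretical.

The evanescent field of a subwavelength fiber allows weak beams to drive nonlinear transitions in a surrounding vapor [1]. Hendrickson et al. [2] used it to observe two-photon absorption in rubidium with less than 150 nW, or fewer than 20 photons in the fiber waist. Here we predict a large effect at a power nearly 2000 times lower, with about 0.03 photons in the waist. One beam is absorbed almost completely inside the evanescent field of the other, which circulates in a resonator.

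The lowest power that we know to have been reported for this process in a warm vapor was obtained in a hollow-core fiber. There, 25% modulation required fewer than 20 photons per 5 ns, or about 1 nW [3]. Tighter confinement alone offers little improvement, since it also shortens the transit time [4].

The use of a resonator is an established idea. Franson, Jacobs, and Pittman proposed it for Zeno gates [5], and a characteristic power of 370 nW was calculated for a Zeno switch [6]. Those calculations describe the atoms by fixed linewidths. The closest experiment used the same transitions that we consider, with one beam in a microdisk and the other in free space. Its authors projected powers of 20 to 150 nW if both beams were resonant [7]. A nanofiber ring in rubidium vapor has also shown saturation near 10 nW [8]. Our contribution is a bound that holds for moving atoms, together with the much lower power that follows from it.

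We consider the $5S_{1/2}(F=2)$ to $5P_{3/2}(F=3)$ to $4D_{5/2}(F=4)$ transitions of $^{87}$Rb. A control beam at 780 nm drives the first step with detuning $\delta$. A signal at 1529 nm drives the second, and $\Delta$ is the two-photon detuning. Subscripts 1 and 2 refer to the two steps. The excited states decay at rates $\Gamma_1=3.8\times10^7\ \mathrm{s^{-1}}$ and $\Gamma_2=1.1\times10^7\ \mathrm{s^{-1}}$. We first treat the resonant case $\delta=\Delta=0$.

The fiber has a uniform waist of radius $a=350$ nm along the $z$ axis. It lies between two Bragg gratings that reflect the signal and transmit the control. Ground-state atoms are transparent at 1529 nm, so the vapor can be opaque to the control without absorbing the signal. Both beams occupy the quasi-circular fundamental mode with the same sense of rotation about $z$, which requires any birefringence to be compensated.

The atoms are independent and move in straight lines. Each velocity component has variance $\sigma^2=k_BT_{\rm v}/M$, where $M$ is the atomic mass, so that $\sigma=189$ m/s at a vapor temperature $T_{\rm v}$ of 100 °C. An atom that strikes the fiber loses its excitation, and the surface returns an equal thermal flux of ground-state atoms. The $F=2$ atoms are unpolarized and have density $n$. We neglect surface-induced changes in the level energies and decay rates, reabsorption of fluorescence, absorption outside the waist, and the far-detuned $F=1$ atoms.

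Outside the fiber, the spherical components of the exact mode have magnitudes in the ratio [9]

$$|E_+|:|E_0|:|E_-|=(1-s)K_0(qr):\sqrt2\,\frac{q}{\beta}K_1(qr):(1+s)K_2(qr). \tag{1}$$

Here $\beta$ is the propagation constant, $q$ is the evanescent decay constant, and $s$ is the usual hybrid-mode parameter. The component $E_+$ has no azimuthal phase. We define an area $A$ by writing the guided power as $A\epsilon_0c|E_+(a)|^2/2$. A photon flux $\Phi_i$ then couples the stretched states of transition $i$ with matrix element $\hbar\sqrt{\Phi_i}\,u_i(r)$, where

$$u_i^2(r)=\frac{3\lambda_i^2\Gamma_i}{8\pi A_i}\,\frac{K_0^2(q_ir)}{K_0^2(q_ia)}. \tag{2}$$

Since $K_0$ is decreasing and logarithmically convex, for $r,r'\ge a$ we have

$$u_i(r')\ge u_i(r)\,e^{-\mu_i|r'-r|},\qquad \mu_i=q_i\frac{K_1(q_ia)}{K_0(q_ia)}. \tag{3}$$

Table I lists the parameters given by the eigenvalue equation and Poynting flux of Ref. [9].

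| Beam | Silica index | $\beta$ (µm⁻¹) | $q$ (µm⁻¹) | $s$ | $\mu_i$ (µm⁻¹) | $A$ (µm²) | $u^2(a)$ (s⁻¹) |
|---|---|---|---|---|---|---|---|
| 780 nm | 1.454 | 10.35 | 6.50 | −0.797 | 7.82 | 1.60 | $1.7\times10^6$ |
| 1529 nm | 1.444 | 4.35 | 1.42 | −0.921 | 2.55 | 1.33 | $2.3\times10^6$ |

Table I. Fundamental-mode parameters for a radius of 350 nm.

We also need the area $S=\int_{r>a}|E|^2d^2x/|E_+(a)|^2$ of the control mode. Each term in Eq. (1) can be integrated using $\int_{r>a}K_j^2(qr)\,d^2x=\pi a^2(K_{j-1}K_{j+1}-K_j^2)$, with the right side evaluated at $qa$. This gives $S=\pi a^2(0.445+0.149+0.020)=0.236$ µm².

Let $R_1$ be the rate per unit length at which control photons are absorbed. Let $R_2$ be the corresponding rate for signal photons, averaged over the two directions of the signal. To lowest order in the fields, the ratio $Y=R_2/(R_1\Phi_2)$ is a time that is independent of the density and of both powers. Interference between the two signal directions oscillates as $e^{2i\beta_2z}$ and averages out along the waist. Integrating over $z$ shows that the atoms add a round-trip signal loss of

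$$\ell_a=2Y\Phi_{\rm abs}, \tag{4}$$

where $\Phi_{\rm abs}$ is the absorbed control flux. This includes the depletion of the control beam.

Our main result is the inequality

$$Y\ \ge\ \frac{27}{200}\,\frac{\pi a\,\xi\,\beta_1\,u_2^2(a)}{S\,\sigma^2B^2W^2}\,\ln\frac{1}{6\varepsilon}. \tag{5}$$

With $\mu=\mu_1+\mu_2$ and $\Gamma=(\Gamma_1+\Gamma_2)/2$, the constants are

$$B^2=\frac{3\mu_2^2+\beta_2^2}{4},\qquad W^2=\frac{3\mu^2+\beta_1^2+\beta_2^2}{4},$$

$$\xi=1+\frac{1}{2\mu a}+\frac{1}{\sqrt{\pi\mu a}},\qquad \varepsilon=\frac{\Gamma}{2\sigma}\left(\frac1B+\frac1W\right).$$

To prove Eq. (5), we first bound $R_1$ from above. Consider a transition between two sublevels, with transverse coupling profile $\Omega(\mathbf x)$ and detuning $\delta'$. After averaging over the axial velocity $v_z$, first-order perturbation theory gives the rate

$$2n\,{\rm Re}\int_0^\infty dt\;e^{(i\delta'-\Gamma_1/2)t-\beta_1^2\sigma^2t^2/2}\int_{r>a}d^2x\,\big\langle\chi\,\Omega^*(\mathbf x+\mathbf vt)\,\Omega(\mathbf x)\big\rangle .$$

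Here $\mathbf v$ is the transverse velocity and the brackets denote a thermal average. The factor $\chi$ is one if the path avoids the fiber and zero otherwise. By the Schwarz inequality, the modulus of the spatial integral is at most $\int_{r>a}|\Omega|^2d^2x$. For any polarization, the $D_2$ line strength summed over excited sublevels and averaged over ground sublevels is 2/3 of the stretched-state value. Therefore

$$R_1\le\frac23\,n\Phi_1u_1^2(a)\,S\,\frac{\sqrt{2\pi}}{\beta_1\sigma}. \tag{6}$$

We next bound $R_2$ from below. Each $4D_{5/2}$ sublevel makes a nonnegative contribution, equal to the population that it loses by decay or at the surface. We may therefore keep only the final state $|F=4,m+2\rangle$ for an atom initially in $|F=2,m\rangle$. That state can be reached only through $|F=3,m+1\rangle$, with $E_+$ acting in both steps, so no other amplitude interferes with it. Its mean strength relative to the stretched-state ladder is

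$$\frac15\sum_{m=-2}^{2}\frac{(m+3)(m+4)}{30}\,\frac{(m+5)(m+6)}{56}=\frac{9}{25}. \tag{7}$$

Apart from this factor, the problem reduces to that of a three-level atom. The excited-state amplitudes along a trajectory obey

$$\dot c_1=(i\delta-\Gamma_1/2)c_1-i\Omega_1-i\Omega_2^*c_2,\qquad \dot c_2=(i\Delta-\Gamma_2/2)c_2-i\Omega_2c_1, \tag{8}$$

where $\Omega_1=\sqrt{\Phi_1}u_1e^{i\beta_1z}$ and $\Omega_2=\sqrt{\Phi_2}u_2e^{\pm i\beta_2z}$. The term $\Omega_2^*c_2$ does not contribute at lowest order.

An atom absorbs signal photons at the rate $2\,{\rm Re}(-i\Omega_2c_1c_2^*)$. Solving Eq. (8) on resonance gives the total number absorbed along its trajectory:

$$\Phi_1\Phi_2\int_{t_1<t_2}\!dt_1dt_2\int_{t_1'<t_2'}\!dt_1'dt_2'\;u_1(t_1)u_2(t_2)u_1(t_1')u_2(t_2')\,e^{-D+iv_zZ}, \tag{9}$$

$$D=\tfrac12\Gamma_1(t_2-t_1+t_2'-t_1')+\tfrac12\Gamma_2|t_2-t_2'|,\qquad Z=\beta_1(t_1-t_1')\pm\beta_2(t_2-t_2').$$

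By symmetry we can take $t_1'<t_1$ and double the real part. We label each atom by its position $\mathbf x$ and velocity at time $t_1'$, which we take as the origin of time. In the steady state, the sum over trajectories and the integral over $t_1'$ then become $n\int d^2x$ and a thermal average.

The transverse motion is independent of $v_z$, and averaging over $v_z$ replaces $e^{iv_zZ}$ by $e^{-\sigma^2Z^2/2}$. The whole integrand is then positive. We can thus obtain a lower bound by discarding trajectories and by reducing the remaining factors.

We discard the atoms that will later strike the fiber. For the others, Eq. (3) gives $u_i(t)\ge u_i(r)e^{-\mu_ivt}$, where $r=|\mathbf x|$ and $v=|\mathbf v|$. We also have $D\le\Gamma(t_2+t_2')$. After these replacements we write the Gaussian as an average over $v_z$ again, and the three time integrals become elementary. The result is

$$R_2\ge\frac{18}{25}\,n\Phi_1\Phi_2\,J\left\langle\frac{{\rm Re}\,w}{|b|^2|w|^2}\right\rangle, \tag{10}$$

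$$b=\mu_2v+\Gamma\mp i\beta_2v_z,\qquad w=\mu v+\Gamma-i(\beta_1\pm\beta_2)v_z .$$

The average now includes the two signs. The factor $J$ is the spatial integral of $u_1^2u_2^2$, weighted by the fraction $\frac12+\frac1\pi\arccos(a/r)$ of directions that miss the fiber.

To bound $J$, we write $r=a+y$. The inequality $\cos\theta\ge1-\theta^2/2$ gives $r\arccos(a/r)\ge\sqrt{2ay}$. Together with Eq. (3), this implies

$$\frac{J}{u_1^2(a)u_2^2(a)}\ge2\pi\int_0^\infty e^{-2\mu y}\left[\frac{a+y}{2}+\frac{\sqrt{2ay}}{\pi}\right]dy=\frac{\pi a\xi}{2\mu}. \tag{11}$$

For the velocity average we use ${\rm Re}\,w\ge\mu v$ and set $v=V\sin\theta$ and $v_z=V\cos\theta$. The angular weight becomes $\frac12\sin^2\theta\,d\theta$, whose integral is $\pi/4$. With this weight normalized, $\sin^2\theta$ and $\cos^2\theta$ have means 3/4 and 1/4. The means of $|b|^2$ and $|w|^2$ over angle and sign are therefore at most $(BV+\Gamma)^2$ and $(WV+\Gamma)^2$.

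The reciprocal of a product of two positive variables is convex, so Jensen's inequality allows us to insert these means in the denominator. Using $(BV+\Gamma)(WV+\Gamma)\le BW(V+\varepsilon\sigma)^2$ and the Maxwell distribution of $x=V/\sigma$, we find

$$\left\langle\frac{{\rm Re}\,w}{|b|^2|w|^2}\right\rangle\ge\frac{\sqrt{2\pi}\,\mu}{4\sigma^3B^2W^2}\int_0^\infty\frac{x^3e^{-x^2/2}}{(x+\varepsilon)^4}\,dx. \tag{12}$$

The product of two numbers between zero and one is at least their sum minus one. The last integral is thus no smaller than

$$\int_0^\infty\left[e^{-x^2/2}+\frac{x^4}{(x+\varepsilon)^4}-1\right]\frac{dx}{x}=\ln\frac1\varepsilon-\frac{11}{6}+\frac{\ln2-\gamma_E}{2}>\ln\frac1{6\varepsilon}, \tag{13}$$

where $\gamma_E$ is Euler's constant. Combining Eqs. (10)–(13) and dividing by Eq. (6) proves Eq. (5). The logarithm is due to slow atoms, whose importance is familiar from transit-limited saturation spectroscopy [10].

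Table I gives $B^2=9.6$ µm⁻², $W^2=112$ µm⁻², $\xi=1.43$, and $\varepsilon=0.027$, so that

$$Y\ge1.0\ \text{ps}. \tag{14}$$

Each nanowatt of absorbed control power therefore removes at least 0.39% of the signal per pass, averaged over the two directions.

Let the input grating have transmission $T$, and let $\ell$ be the sum of all other round-trip losses without the control beam. When the losses are small and the resonator is locked to the signal, the fraction of the signal that it returns is

$$\mathcal R=\left(\frac{T-\ell-\ell_a}{T+\ell+\ell_a}\right)^2. \tag{15}$$

We choose $T=3\ell$, for which $\mathcal R=1/4$ with the control off. The output falls by 25% when $\ell_a=0.187\ell$, at which point the atoms absorb 13% of the incident signal photons. If the vapor absorbs a fraction $\eta$ of the control, Eq. (4) gives the required incident power as

$$P_{25}=\frac{0.187\,\ell\,\hbar\omega_1}{2\eta Y}. \tag{16}$$

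An intrinsic round-trip loss of 0.31% has been measured in a nanofiber resonator at 1389 nm [11]. We take this value of $\ell$ and $\eta=0.95$, which we estimate to require a few times $10^{12}$ atoms/cm³ along a 1 cm waist. Equations (14) and (16) then give

$$P_{25}<80\ \text{pW}. \tag{17}$$

This is about an order of magnitude below the power in Ref. [3] for the same modulation depth, and at least 250 times below the projections of Ref. [7]. The intrinsic finesse of 4600 reported in Ref. [12] would lower the bound to 35 pW.

These powers are consistent with the weak-field treatment. An incident signal of 0.1 pW gives a circulating flux of $2\times10^8\ \mathrm{s^{-1}}$, or about two photons in a resonator 1 m long. Both matrix elements at the surface are then near $2\times10^7\ \mathrm{s^{-1}}$. Most of the integral in Eq. (12) comes from speeds above 20 m/s, for which $BV+\Gamma$ is at least four times larger. Multiplying the fluxes by the propagation time through a 1 cm waist gives the 0.03 photons quoted above.

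The low power comes at the cost of a 6 dB insertion loss and a response time of 0.8 µs, so Ref. [3] remains better in speed and in energy per operation. The losses in Refs. [11,12] were also measured at other wavelengths and without rubidium. Adsorbed rubidium increases the loss unless the fiber is heated [13], and a loss of 0.31% in the vapor has not been demonstrated. Equation (16) remains below 1 nW for losses as large as 3%.

We now turn to the limit of one photon at each frequency, where the absorption can no longer be treated as a small change in the signal. For this purpose we use a three-level atom with the couplings $u_1$ and $u_2$. One signal photon is stored at $t=0$ in a traveling-wave resonator with round-trip time $t_r$ and energy decay rate $\kappa$. A counter-propagating control photon with normalized envelope $\phi(t)$ then passes once through the vapor. Its free flight time through the waist is neglected.

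Until a loss occurs, the state contains two photons, or a signal photon and an atom in the intermediate level, or an atom in the upper level. The amplitudes obey linear equations, as they do in vacuum-induced transparency [14]. The atomic amplitudes satisfy Eq. (8) with $\Phi_2=1/t_r$ and with $\Gamma_1$ replaced by $\Gamma_1+\kappa$. The two-photon amplitude takes the place of $\sqrt{\Phi_1}$, and its incident value is $\phi(t)e^{-\kappa t/2}$.

Let $\psi(\Delta)$ be the Fourier transform of this input. Each component is attenuated with a coefficient $\alpha_1+\alpha_2$, where $\alpha_i$ describes the probability lost from excited level $i$. In an opaque vapor, the probability that both photons are absorbed into the upper level is therefore

$$p_2=\int\frac{d\Delta}{2\pi}\,|\psi(\Delta)|^2\,\frac{\alpha_2}{\alpha_1+\alpha_2}. \tag{18}$$

We evaluate this for large $\delta$, with the resonator tuned to maintain two-photon resonance and the vapor kept opaque. To leading order, $c_1=\Omega_1/\delta$. An atom leaving the surface also carries a freely oscillating term of initial modulus $|\Omega_1(a)/\delta|$, because it starts with $c_1=0$. Each departure and each arrival thus removes a probability $|\Omega_1(a)/\delta|^2$, and each occurs at a rate $\sqrt{2\pi}\,an\sigma$ per unit length. With $N=\int_{r>a}u_1^2d^2x$, this gives

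$$\alpha_1\to\frac{nN}{\delta^2}\gamma_1,\qquad \gamma_1=\Gamma_1+\kappa+\frac{2\sqrt{2\pi}\,a\sigma u_1^2(a)}{N}. \tag{19}$$

Surface transients of this kind are known from selective reflection [15]. Here the last term is $1.9\times10^9\ \mathrm{s^{-1}}$, about 50 times the natural width, and its relative importance is not reduced by further detuning.

The oscillating term does not contribute to $c_2$ at leading order, so the upper level is driven by $\Omega_1\Omega_2/\delta$. Writing $h=u_1u_2$ and $\gamma_D=(\beta_1-\beta_2)\sigma$, we obtain

$$\alpha_2\to\frac{2nN}{\delta^2}\int_0^\infty H(t)\cos(\Delta t)\,dt, \tag{20}$$

$$H(t)=\frac{e^{-\Gamma_2t/2-\gamma_D^2t^2/2}}{Nt_r}\int_{r>a}d^2x\,\langle\chi\,h(\mathbf x)h(\mathbf x+\mathbf vt)\rangle .$$

Let $g^2=H(0)$. The Schwarz inequality gives $H(t)\le g^2e^{-\gamma_D^2t^2/2}$. For a lower bound, note that half of the atoms start with an outward radial velocity and never meet the fiber. By Eq. (3), they contribute at least $\frac12\langle e^{-\mu vt}\rangle$ times the initial value of the spatial integral. The time-reversed paths form a disjoint set and contribute equally. Jensen's inequality with $\langle v\rangle=\sigma\sqrt{\pi/2}$ then gives

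$$H(t)\ge g^2e^{-\gamma_0t-\gamma_D^2t^2/2},\qquad \gamma_0=\mu\sigma\sqrt{\pi/2}+\Gamma_2/2.$$

For $x\ge0$, the integral of $e^{-xt-\gamma_D^2t^2/2}$ over $t>0$ is at least $1/(x+\gamma_D)$. This holds because its product with $x+\gamma_D^2t$ integrates to one, while the mean of $t$ under this weight is less than $1/\gamma_D$. With $\gamma_2=\gamma_0+\gamma_D$, the Laplace transform of $H$ therefore satisfies

$$\hat H(\nu)\ge\frac{g^2}{\nu+\gamma_2},\qquad \hat H(0)\le\hat H(\nu)+\frac{\nu g^2}{\gamma_D^2}. \tag{21}$$

The second inequality follows from $1-e^{-\nu t}\le\nu t$ and the upper bound on $H$.

We choose $\phi(t)=\sqrt{2\nu-\kappa}\,e^{-(\nu-\kappa/2)t}$ for $t>0$, with $\nu>\kappa/2$. Then $|\psi|^2=(2\nu-\kappa)/(\nu^2+\Delta^2)$. Since $H$ is nonnegative, $\alpha_2$ is largest at $\Delta=0$. Using that value in the denominator of Eq. (18) gives

$$p_2\ \ge\ \left(1-\frac{\kappa}{2\nu}\right)\frac{2\hat H(\nu)}{\gamma_1+2\hat H(0)}\ \ge\ \frac{1-\kappa/2\nu}{1+(\nu+\gamma_2)\left(\dfrac{\gamma_1}{2g^2}+\dfrac{\nu}{\gamma_D^2}\right)}. \tag{22}$$

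Because $g^2$ is proportional to $1/t_r$, the right side approaches one as $t_r$ and $\kappa$ are reduced with $\nu\propto\sqrt\kappa$. Thermal motion and loss at the surface therefore place no ceiling on $p_2$ in this model.

Table I gives $g^2t_r\ge1.6\times10^6\ \mathrm{s^{-1}}$, and the rates $\gamma_1$, $\gamma_2$, and $\gamma_D$ are 2.0, 3.6, and 1.13 in units of $10^9\ \mathrm{s^{-1}}$. For the values $t_r=0.68$ ps and $Q=5\times10^7$ assumed in Ref. [6], the choice $\nu=10^8\ \mathrm{s^{-1}}$ gives $p_2>0.3$. This second result is a limit in principle. It needs a much shorter resonator than those in Refs. [11,12], and densities of order $10^{15}$ cm⁻³ or more, where collisions between atoms would have to be included. The control photon is also absorbed when it arrives alone, so the arrangement is not by itself a Zeno gate.

In summary, we have derived a lower bound on resonant two-photon absorption by thermal rubidium atoms near a tapered fiber. Combined with a measured resonator loss, it predicts 25% modulation at less than 80 pW. An experimental test would depend mainly on preserving that loss in the presence of the vapor. For a three-level atom, the same description of the motion allows nearly complete absorption of a single pair of photons.

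1. S. M. Spillane et al., *Phys. Rev. Lett.* **100**, 233602 (2008).
2. S. M. Hendrickson, M. M. Lai, T. B. Pittman, and J. D. Franson, *Phys. Rev. Lett.* **105**, 173602 (2010).
3. V. Venkataraman, K. Saha, P. Londero, and A. L. Gaeta, *Phys. Rev. Lett.* **107**, 193902 (2011). Abstract T5.4 of the 2011 DAMOP meeting, from the same group, quotes 40% modulation at a total power of 1 nW and appreciable absorption with 720 pW at 780 nm.
4. R. Finkelstein et al., *Optica* **8**, 208 (2021).
5. J. D. Franson, B. C. Jacobs, and T. B. Pittman, *J. Opt. Soc. Am. B* **24**, 209 (2007).
6. B. C. Jacobs and J. D. Franson, *Phys. Rev. A* **79**, 063830 (2009).
7. S. M. Hendrickson et al., *Phys. Rev. A* **87**, 023808 (2013). The 20 nW projection appears in the preprint, arXiv:1206.0930.
8. D. E. Jones, G. T. Hickman, J. D. Franson, and T. B. Pittman, *Opt. Lett.* **41**, 3683 (2016).
9. F. Le Kien, J. Q. Liang, K. Hakuta, and V. I. Balykin, *Opt. Commun.* **242**, 445 (2004).
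10. S. N. Bagayev, V. P. Chebotayev, and E. A. Titov, *Laser Phys.* **4**, 224 (1994).
11. S. Horikawa, S. Kato, R. Inoue, T. Aoki, A. Goban, and H. Konishi, *Opt. Lett.* **50**, 5294 (2025).
12. S. Horikawa, S. Yang, T. Tanaka, T. Aoki, and S. Kato, *Rev. Sci. Instrum.* **95**, 073103 (2024).
13. M. M. Lai, J. D. Franson, and T. B. Pittman, arXiv:1212.5189 (2012).
14. H. Tanji-Suzuki, W. Chen, R. Landig, J. Simon, and V. Vuletić, *Science* **333**, 1266 (2011).
15. M. F. H. Schuurmans, *J. Phys. (Paris)* **37**, 469 (1976).
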